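\documentclass[pra,aps,twocolumn,noshowpacs]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Suppressing motional dephasing to arbitrary order in a Rydberg blockade gate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thermal motion gives the two atoms in a Rydberg gate unknown and independent Doppler shifts. The best available gates are designed to cancel the first order of these shifts, which leaves an infidelity of order $(kv/\Omega)^4$. We show that $48N$ equal $\pi$ pulses, with phases given in closed form, together with single-qubit rotations yield a controlled-Z gate whose infidelity is of order $(kv/\Omega)^{2N}$ for any $N$. The error bound is nonperturbative, includes the photon recoil exactly, and also covers errors of the pulse areas. We further prove that, for a fixed excitation wavevector and a bounded Rabi frequency, the cancelled order can grow at most linearly with the gate time, so that the scaling of the protocol is optimal. A 33-pulse variant has an infidelity of order $(kv/\Omega)^6$.
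\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The Rydberg blockade gate~\cite{Jaksch} is driven by light, so an atom with velocity $v$ sees a detuning $\delta=kv$, where $k$ is the effective wavevector of the excitation. Unless $k$ is made to vanish, as in the three-photon geometry of Ref.~\cite{Ryabtsev}, this detuning dephases the ground-Rydberg transition. Shi proposed to undo the Doppler phase by driving a second Rydberg transition while the atom waits in the Rydberg state~\cite{Shi}. Each $\pi$ pulse of that protocol still has a population error of order $(\delta/\Omega)^2$, where $\Omega$ is the Rabi frequency. Other methods based on modified excitation or on dressing followed~\cite{Shi2,Li}. Jandura {\it et al.} proved that no pulse acting only on the transition from one qubit state to the Rydberg state makes the gate insensitive to $\delta$~\cite{Jandura}. One can escape this theorem by reversing the Doppler shift halfway through the gate~\cite{Sun,Jandura,Fromonteil} or, as shown recently, by flipping the qubits~\cite{Jia,Bataille}. These gates are built to cancel the first order in $\delta$, leaving an infidelity of order $(\delta/\Omega)^4$. We know of no blockade gate that cancels an arbitrary order, and of no bound on the time that such a gate would need.

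For a single two-level system the corresponding problem is solved. The universally robust decoupling sequences~\cite{Genov17} use quadratic phases to cancel pulse errors to an order proportional to their length. A proof is given in Ref.~\cite{DAlessandro}, related phase gates appear in Ref.~\cite{Chernev}, and the same algebra underlies the revival theorem for electric quantum walks~\cite{Cedzich}. A blockade gate is harder for two reasons. First, the input $|11\rangle$ evolves in a three-level system with two independent detunings, so the number of error terms below order $N$ grows as $N^2$. Second, the four inputs spend different times in Rydberg states, so they collect different Doppler phases even if all population returns.

Here we remove both obstacles. Alternating $\pi$ pulses on the two atoms permute the three levels cyclically, and quadratic laser phases then make the two-level and three-level systems revive at the same moment. The phases of this revival are fixed by determinants, so that qubit flips cancel their velocity dependence exactly. The result is a gate of duration $48\pi N/\Omega$ with an infidelity of at most $432[(\delta_c/\Omega)^{2N}+(\delta_t/\Omega)^{2N}]$, where $\delta_c$ and $\delta_t$ are the Doppler shifts of the control and target atoms. We also prove a lower bound with the same scaling. These statements concern the coherent error; the cost in Rydberg-state decay is discussed in Sec.~\ref{sec:gate}. All results are analytical.

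\section{A $(\pi-\pi)^{6N}$ protocol}\label{sec:protocol}
Each atom $j=c,t$ has qubit states $|0\rangle$ and $|1\rangle$ and a Rydberg state $|r\rangle$. With $\hbar=1$ and $n_j=|r\rangle\langle r|_j$, the Hamiltonian of two atoms in free flight is
\begin{equation}
H=\sum_{j}\Big[\delta_jn_j+\frac{\Omega_j(t)}{2}\big(e^{i\varphi}|r\rangle\langle1|_j+\text{H.c.}\big)\Big]+Vn_cn_t .\label{eq:H}
\end{equation}
Appendix~\ref{app:error} shows that this form is exact for quantized motion. We take the blockade to be perfect, so that $|rr\rangle$ is absent, and treat finite $V$ in the same appendix. As in Refs.~\cite{Jaksch,Shi}, the atoms are addressed individually. Single-qubit rotations are assumed to be ideal, to leave $|r\rangle$ alone, and to transfer no momentum.

A rectangular pulse with $\varphi=0$ and duration $t_\pi=\pi/\Omega$ acts on the states $|1\rangle,|r\rangle$ of an unblocked atom as
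\begin{eqnarray}
u&=&e^{-i\delta t_\pi/2}\begin{pmatrix}a&b\\ b&a^*\end{pmatrix},\qquad b=-\frac{i}{\nu}\sin\frac{\pi\nu}{2},\nonumber\\
a&=&\cos\frac{\pi\nu}{2}+\frac{ix}{\nu}\sin\frac{\pi\nu}{2},\label{eq:u}
\end{eqnarray}
where $x=\delta/\Omega$ and $\nu=\sqrt{1+x^2}$. Thus $a$ is the amplitude for the pulse to fail. Because $|\cos(\pi\nu/2)|\le\pi(\nu-1)/2$ and $|a|^2=[x^2+(\text{Re}\,a)^2]/(1+x^2)$, we have
\begin{equation}
|\text{Re}\,a|\le\pi x^2/4,\qquad |a|\le|x| \label{eq:a}
\end{equation}
for every $x$. We write $a_j$ and $x_j$ for the values belonging to atom $j$.

A {\it cycle} is a $\pi$ pulse on the control followed by a $\pi$ pulse on the target. The protocol $S(\theta)$ consists of $6N$ cycles, where both pulses of the $l$th cycle have the laser phase
\begin{equation}
\varphi_l=\frac{\pi l(N-l)-\theta l}{N},\qquad l=1,\dots,6N.\label{eq:phases}
\end{equation}
Here $N$ is any positive integer and $\theta$ is a free angle. We now show that $S(\theta)$ returns each two-qubit basis state to itself with an error of order $|a_j|^N$.

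The Hamiltonian leaves $|00\rangle$ untouched and has three further invariant sectors,
\begin{equation*}
\{|10\rangle,|r0\rangle\},\quad\{|01\rangle,|0r\rangle\},\quad\{|11\rangle,|r1\rangle,|1r\rangle\}.
\end{equation*}
Consider one of them, with dimension $d$, and let $|g\rangle$ be its only state without a Rydberg excitation. Define $Q=1-|g\rangle\langle g|$ and $R(z)=|g\rangle\langle g|+zQ$. If $K$ is the propagator of a cycle with zero laser phase, a cycle with phase $\varphi$ has the propagator $R(e^{i\varphi})KR(e^{-i\varphi})$. With $\varphi_0=0$, the phase steps are
\begin{equation}
z_l\equiv e^{i(\varphi_{l-1}-\varphi_l)}=e^{i[\pi(2l-1-N)+\theta]/N}.
\end{equation}
They obey $z_l=z_1q^{l-1}$ with $q=e^{2\pi i/N}$, and $z_1z_2\cdots z_N=e^{i\theta}$. Since they repeat after $N$ cycles,
\begin{eqnarray}
S(\theta)&=&R(e^{i\varphi_{6N}})M^6,\nonumber\\
M&=&KR(z_N)\cdots KR(z_2)KR(z_1).\label{eq:M}
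\end{eqnarray}

The trace of $M$ follows from a root-of-unity argument of the kind used for $2\times2$ matrices in Ref.~\cite{Cedzich}. Regard $\tr M$ as a polynomial in $z_1$, of degree at most $N$. The substitution $z_1\to qz_1$ permutes the $N$ factors of $M$ cyclically and leaves the trace unchanged. Therefore only the terms of degree $0$ and $N$ survive. The former is obtained by keeping $|g\rangle\langle g|$ in every $R$, and the latter by keeping $z_lQ$. With $D=QKQ$, we find
\begin{eqnarray}
\tr M&=&\langle g|K|g\rangle^N+e^{i\theta}\tr D^N,\label{eq:trace}\\
\det M&=&e^{i(d-1)\theta}(\det K)^N.\label{eq:det}
\end{eqnarray}

In the sector of $|10\rangle$, both diagonal elements of $K$ have modulus $|a_c|$. With $\mu_j\equiv|a_j|^N$, this gives $|\tr M|\le2\mu_c$. Likewise $|\tr M|\le2\mu_t$ in the sector of $|01\rangle$. In the sector of $|11\rangle$, the first pulse couples only $|11\rangle$ and $|r1\rangle$, and the second couples only $|11\rangle$ and $|1r\rangle$. Hence $|\langle11|K|11\rangle|=|a_ca_t|$ and $\langle r1|K|1r\rangle=0$. The matrix $D$ is therefore {\it triangular}, with diagonal elements of moduli $|a_c|$ and $|a_t|$, so that
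\begin{equation}
|\tr M|\le\mu_c\mu_t+\mu_c+\mu_t\le\tfrac32(\mu_c+\mu_t).
\end{equation}

In dimensions two and three, a small trace forces a revival. For a unitary $M$, the Cayley-Hamilton theorem reads
\begin{eqnarray}
M^2+\det M&=&(\tr M)M,\label{eq:CH2}\\
M^3-\det M&=&(\tr M)M^2-(\tr M)^*(\det M)M\label{eq:CH3}
\end{eqnarray}
for $d=2$ and $d=3$, respectively. Unitary matrices satisfy $\|A^p-B^p\|\le p\|A-B\|$ in the operator norm. Consequently $\|M^6+(\det M)^3\|\le3|\tr M|$ for $d=2$, and $\|M^6-(\det M)^2\|\le4|\tr M|$ for $d=3$. This is the reason for the length $6N$: it is the common period of the two revivals.

Finally, $\det K=\exp(-i\int\tr H\,dt)$ equals $e^{-2i\delta_ct_\pi}$, $e^{-2i\delta_tt_\pi}$, and $e^{-2i(\delta_c+\delta_t)t_\pi}$ in the three sectors, and $R(e^{i\varphi_{6N}})$ is a unitary that fixes $|g\rangle$. We arrive at
\begin{equation}
\big\|S(\theta)|g\rangle-\lambda_g(\theta)|g\rangle\big\|\le e_g,\label{eq:revival}
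\end{equation}
where $\lambda_{00}=1$, $e_{00}=0$, and
\begin{align}
\lambda_{10}&=-e^{3i\theta}e^{-6iN\delta_ct_\pi},& e_{10}&=6\mu_c,\nonumber\\
\lambda_{01}&=-e^{3i\theta}e^{-6iN\delta_tt_\pi},& e_{01}&=6\mu_t,\label{eq:lambda}\\
\lambda_{11}&=e^{4i\theta}e^{-4iN(\delta_c+\delta_t)t_\pi},& e_{11}&=6(\mu_c+\mu_t).\nonumber
\end{align}
No expansion in the velocities was made. Each $\lambda_g$ is a factor that depends only on $\theta$ times a factor that depends only on the velocities. The first factor is entangling because $4\theta\ne3\theta+3\theta$.

\section{Application to a controlled-Z gate}\label{sec:gate}
To remove the velocity-dependent factors, we extend the two-step echo of Refs.~\cite{Jia,Bataille} to four steps. Let $X_j$ flip qubit $j$, and apply, from right to left,
\begin{equation}
X_t\,S(0)\,X_c\,S(0)\,X_t\,S(0)\,X_c\,S(\pi/2).\label{eq:gate}
\end{equation}
Apart from the errors $e_g$, every input passes once through each of the four basis states and returns to itself. The input $|g\rangle$ thus acquires the factor $\lambda_g(\pi/2)/\lambda_g(0)$ times the common factor $\prod_{g'}\lambda_{g'}(0)$. The resulting map is
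\begin{equation}
e^{-10iN(\delta_c+\delta_t)t_\pi}\,\text{diag}\{1,-i,-i,1\}.\label{eq:ideal}
\end{equation}
A phase gate $\text{diag}\{1,i\}$ on each qubit turns it into $C_Z=\text{diag}\{1,1,1,-1\}$, up to the common factor.

We measure the error of the actual propagator $U$ of a gate by
\begin{equation}
\epsilon=\min_\chi\big\|(U-e^{i\chi}C_Z)\Pi\big\|,\label{eq:eps}
\end{equation}
where $\Pi$ projects on the qubit subspace. This includes leakage, and the infidelity is at most $\epsilon^2$ for every input (Appendix~\ref{app:error}). To bound $\epsilon$, replace the four sequences in Eq.~(\ref{eq:gate}) by their ideal versions one at a time, starting with the earliest. Let the input be $\sum_gc_g|g\rangle$, and let $g_s$ be the basis state into which the flips have turned $g$ when the $s$th sequence begins. Errors in different sectors are orthogonal, so the total change has norm at most
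\begin{equation*}
\sum_{s=1}^4\Big(\sum_g|c_g|^2e_{g_s}^2\Big)^{1/2}\le2\big(e_{10}^2+e_{01}^2+e_{11}^2\big)^{1/2},
\end{equation*}
where we used the Cauchy-Schwarz inequality. With Eqs.~(\ref{eq:lambda}) and~(\ref{eq:a}), this gives
\begin{equation}
\epsilon^2\le432\big(|a_c|^{2N}+|a_t|^{2N}\big)\le432\big(x_c^{2N}+x_t^{2N}\big).\label{eq:main}
\end{equation}
The Rydberg pulses take a total time $t_{\text{gate}}=48\pi N/\Omega$.

Equation~(\ref{eq:main}) is the main result. It holds for every $N$ and all velocities. For $N\ge3$ it cancels orders that are left by the gates in Table~\ref{table1}. Its first inequality uses only that each atom receives the same pulse in every cycle, up to the phase $\varphi_l$. It therefore holds for any pulse shape, with $|a_j|^2$ the failure probability of one pulse. Static light shifts and unequal or miscalibrated Rabi frequencies are thus cancelled to the same order as the Doppler shifts, including all cross terms.

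\begin{table}
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Gate&Rydberg beam&$\Omega t_{\text{gate}}$&Infidelity\\\hline
Ref.~\cite{Fromonteil}, protocol III&global&42.9&$O(x^4)$\\\hline
Ref.~\cite{Jia}&global&26.4&$O(x^4)$\\\hline
Ref.~\cite{Bataille} ($\delta_c=\delta_t$)&global&28.7&$O(x^4)$\\\hline
Eq.~(\ref{eq:short})&individual&$33\pi$&$O(x^6)$\\\hline
Eq.~(\ref{eq:gate})&individual&$48\pi N$&$O(x^{2N})$\\\hline
\end{tabular}
\caption{Order of the coherent infidelity in $x=\delta/\Omega$ that is guaranteed by the design of each gate. Only Rydberg pulses are counted in $t_{\text{gate}}$. Appendix~\ref{app:global} gives gates of arbitrary order with a global beam.\label{table1}}
\end{table}

For a Maxwell distribution at temperature $T$, let $x_{\text{rms}}=k\sqrt{k_BT/m}/\Omega$, where $m$ is the atomic mass. The rotation error $\overline{E_{\text{ro}}}$, i.e., the infidelity without decay averaged over inputs and velocities, then obeys
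\begin{equation}
\overline{E_{\text{ro}}}\le864\,(2N-1)!!\;x_{\text{rms}}^{2N}.
\end{equation}
The protocol does not require $kv\ll\Omega$, however. Equation~(\ref{eq:u}) gives $|a|<1$ except at the isolated points where $\nu$ is an even integer. The first inequality in Eq.~(\ref{eq:main}) and dominated convergence then show that $\overline{E_{\text{ro}}}\to0$ as $N\to\infty$ at {\it any} fixed temperature and Rabi frequency.

The lowest new order can be reached with fewer pulses. Let $P$ be five $\pi$ pulses on the control with the phases $(0,-1,2,-1,0)\pi/6$, a known composite inversion~\cite{Genov14} (see also Ref.~\cite{Tycko}). Let $L(\theta)$ be six $\pi$ pulses on the target with the phases $\varphi_1,\dots,\varphi_6$ of Eq.~(\ref{eq:phases}) for $N=3$. The sequence
\begin{equation}
X_t\,L(0)\,X_tX_c\,P\,X_c\,L(\pi)\,P\,X_c\,L(0)\,P\label{eq:short}
\end{equation}
contains 33 Rydberg pulses. Appendix~\ref{app:short} shows that it realizes $C_Z$ with
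\begin{eqnarray}
\epsilon&\le&2|x_c|^3+2|x_t|^3+25x_c^4+10x_t^4,\label{eq:shortbound}\\
\overline{E_{\text{ro}}}&\le&240\,x_{\text{rms}}^6\,(1+23.2\,x_{\text{rms}})^2.\label{eq:shortthermal}
\end{eqnarray}
Table~\ref{table2} evaluates the last bound for the atom, wavevector, and maximal Rabi frequency of Ref.~\cite{Shi}. It lies about three to five orders of magnitude below the rotation errors reported there.

\begin{table}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$T~(\mu$K)&10&100&200\\\hline
$x_{\text{rms}}$&0.0125&0.0394&0.0557\\\hline
Ref.~\cite{Shi}&$4.74\times10^{-4}$&$1.07\times10^{-2}$&$3.11\times10^{-2}$\\\hline
Eq.~(\ref{eq:shortthermal})&$1.5\times10^{-9}$&$3.3\times10^{-6}$&$3.8\times10^{-5}$\\\hline
\end{tabular}
\caption{Rotation error for $^{87}$Rb with $k=5.06\times10^6$~m$^{-1}$. The values of Ref.~\cite{Shi} are quoted from its simulation at strong blockade. The last row is an upper bound for the 33-pulse gate with $\Omega/2\pi=2$~MHz and perfect blockade. Decay is excluded in both rows.\label{table2}}
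\end{table}

The suppression is paid for by Rydberg-state decay. For atoms at rest, every input spends a time $20Nt_\pi$ in Rydberg states during the gate~(\ref{eq:gate}). For the gate~(\ref{eq:short}) this time is $14t_\pi$ plus the duration of one flip. With $\Omega/2\pi=2$~MHz and the cryogenic lifetime $\tau=1.2$~ms used in Ref.~\cite{Shi}, the latter gives a decay error of about $3\times10^{-3}$. The sum of the two errors is then smaller than that of Ref.~\cite{Shi} at $100$ and $200~\mu$K, but not at $10~\mu$K. The first-order gate of Ref.~\cite{Jandura} has a Rydberg time of only $5.56/\Omega$, and we do not claim a smaller total error than that gate for these parameters. Higher orders pay off when $\Omega\tau$ is large enough for the $x_{\text{rms}}^4$ term to dominate. Long sequences also require that the atoms stay in a uniform part of the beams.

\section{A lower bound on the gate time}\label{sec:limit}
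It is natural to ask whether a better protocol could cancel all orders in a finite time, or at least reach a given order much faster. Consider any protocol in which the Doppler shift of the control is a static detuning $\delta$ of its Rydberg levels, and in which the coupling from its ground levels to its Rydberg levels has norm at most $\Omega/2$. The atoms interact only when both are in Rydberg states. We allow any finite number of levels, any amplitude and phase modulation, any interaction strength, arbitrarily fast single-qubit rotations, and an arbitrarily strong drive of the target. This class contains the gates of Refs.~\cite{Jaksch,Jia,Bataille} and of Sec.~\ref{sec:gate}. It does not contain protocols that use several wavevectors or reverse the velocity.

Appendix~\ref{app:limit} proves that every such protocol obeys
\begin{equation}
\max_{|\delta|\le\delta_0}\epsilon\ \ge\ \frac14\Big(\frac{\delta_0}{3\Omega}\Big)^{4\Omega t_{\text{gate}}+2}\label{eq:lower}
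\end{equation}
for $0<\delta_0\le\Omega$, even if the target is at rest. Exact cancellation over an interval of velocities is therefore impossible. Letting $\delta_0\to0$ shows that $\epsilon=O(\delta^N)$ requires $\Omega t_{\text{gate}}\ge(N-2)/4$. Earlier speed limits for robust gates concern the first order~\cite{Zeng,Bataille} or were found numerically for one qubit~\cite{Cao}.

On the other hand, Eq.~(\ref{eq:main}) gives
\begin{equation}
\max_{|\delta_c|,|\delta_t|\le\delta_0}\epsilon\ \le\ 30\Big(\frac{\delta_0}{\Omega}\Big)^{\Omega t_{\text{gate}}/(48\pi)}.
\end{equation}
For any $\delta_0\le\Omega/2$, the shortest time in which an error $\epsilon\to0$ can be reached over the whole window is thus
\begin{equation}
t_{\text{gate}}\asymp\frac{\ln(1/\epsilon)}{\Omega\ln(\Omega/\delta_0)},
\end{equation}
where $\asymp$ denotes equality up to absolute constants. The gate~(\ref{eq:gate}) attains this scaling.

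\section{Conclusions}
We have given a blockade gate that cancels the independent Doppler shifts of two atoms to any order. It needs one Rydberg level, one beam direction, equal $\pi$ pulses with the phases of Eq.~(\ref{eq:phases}), and single-qubit rotations. Its coherent error falls exponentially with its duration, and no protocol with a fixed wavevector can improve the exponent by more than a constant factor. The constants in the two bounds are far apart, so considerably shorter sequences may exist. Appendix~\ref{app:global} shows that the linear scaling survives with a global Rydberg beam if local qubit operations are available. It also shows that fully global control with beam reversal reaches any order, though at exponential cost. Whether fully global control allows a linear cost remains open.

\appendix
\section{Gate error}\label{app:error}
For quantized motion in free flight, the Hamiltonian contains $\sum_jp_j^2/2m$, and the coupling of atom $j$ carries the factor $e^{ikz_j}$, where $z_j$ and $p_j$ are here its position and momentum along the beam. The unitary $\exp(-ik\sum_jz_jn_j)$ removes these factors and replaces $p_j$ by $p_j+kn_j$. The kinetic energy of atom $j$ becomes
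\begin{equation}
\frac{p_j^2}{2m}+\Big(\frac{kp_j}{m}+\frac{k^2}{2m}\Big)n_j .
\end{equation}
The recoil shift $k^2/2m$ is absorbed in the laser frequency. The momenta are now conserved, and for each pair of momenta the internal state evolves under Eq.~(\ref{eq:H}) with $\delta_j=kp_j/m$. The transformation is the identity on the qubit subspace. For any motional state that is initially uncorrelated with the qubits, the fidelity is therefore the average, over the momentum distribution, of the fidelity at fixed $\delta_c$ and $\delta_t$. The common factor in Eq.~(\ref{eq:ideal}) is a displacement of each atom by $10Nt_\pi k/m$, which is the same for all qubit states.

For a normalized input $|\psi\rangle$, Eq.~(\ref{eq:eps}) implies $\text{Re}\,[e^{-i\chi}\langle\psi|C_Z^\dag U|\psi\rangle]\ge1-\epsilon^2/2$. Hence
\begin{equation}
1-|\langle\psi|C_Z^\dag U|\psi\rangle|^2\le\epsilon^2 .
\end{equation}
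The rotation error of Refs.~\cite{Pedersen,Shi} is the average of the left side over $|\psi\rangle$, so $\overline{E_{\text{ro}}}$ is at most the velocity average of $\epsilon^2$.

Now let $V$ be finite and constant. If one atom is in $|r\rangle$, a pulse on the other atom $j$ is a two-level rotation with detuning $\delta_j+V$. Let $\eta$ be the larger of its transition amplitudes for $j=c,t$, in modulus. For rectangular pulses, $\eta\le\max_j\Omega/|V+\delta_j|$. Replace this rotation by the diagonal unitary with the same diagonal phases. The change of each pulse has norm at most
\begin{equation}
\big[\eta^2+(1-\sqrt{1-\eta^2})^2\big]^{1/2}\le\sqrt2\,\eta .\label{eq:distance}
\end{equation}
In the modified sequence $|rr\rangle$ is decoupled, and the argument of Sec.~\ref{sec:protocol} applies. The only change is a $V$-dependent phase in $\det K$. This phase does not depend on $\theta$, so it joins the common factor in Eq.~(\ref{eq:ideal}). The gate~(\ref{eq:gate}) therefore obeys
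\begin{equation}
\epsilon\le\big[432(|a_c|^{2N}+|a_t|^{2N})\big]^{1/2}+48\sqrt2\,N\eta
\end{equation}
for any pulse shape. The usual blockade phase error is cancelled without knowledge of $V$. Only the excitation of $|rr\rangle$ that is left at the end of a pulse contributes, and it can be reduced by smoothing the pulse edges.

\section{The 33-pulse gate}\label{app:short}
Let $a_5e^{-5i\delta_ct_\pi/2}$ be the amplitude for $P$ to leave the control in $|1\rangle$, and write $a=a_c$. It is a sum over paths with zero, two, or four transitions. A path that is in $|r\rangle$ between pulses $l$ and $l+1$ acquires the phase step $y_l$, where $(y_1,y_2,y_3,y_4)=(e^{i\pi/6},-i,i,e^{-i\pi/6})$. The paths with four transitions contribute
\begin{equation*}
|b|^4\big[a(y_2y_4+y_1y_4+y_1y_3)+a^*y_1y_4(y_2+y_3)\big]=0 .
\end{equation*}
A path with two transitions stays in $|r\rangle$ for one, two, three, or four consecutive steps. The corresponding products of the $y_l$ sum to $\sqrt3$, $2$, $\sqrt3$, and $1$. Since $b^2=-|b|^2$, we get $a_5=a^5-|b|^2h$ with
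\begin{eqnarray}
h&=&\sqrt3a^3+2a^2a^*+\sqrt3aa^{*2}+a^{*3}\nonumber\\
&=&(2\sqrt3-3)a^3+(a+a^*)\nonumber\\
&&\times\big[(3-\sqrt3)a^2+(\sqrt3-1)|a|^2+a^{*2}\big].
\end{eqnarray}
Equation~(\ref{eq:a}) then gives
\begin{equation}
|a_5|\le(2\sqrt3-3)|x_c|^3+\tfrac{3\pi}{2}x_c^4+|x_c|^5 .
\end{equation}
By the estimate~(\ref{eq:distance}), $P$ lies within $\sqrt2|a_5|$ of a unitary $P_0$ that exchanges $|1\rangle$ and $|r\rangle$ exactly, up to phases.

For $L(\theta)$, we use Eqs.~(\ref{eq:trace}),~(\ref{eq:det}), and~(\ref{eq:CH2}) with $K=u$ and $N=3$. An unblocked target in $|1\rangle$ is multiplied by $-e^{i\theta}e^{-3i\delta_tt_\pi}$, with an error of norm $|a_t^3+e^{i\theta}a_t^{*3}|$. For $\theta=\pi$ this is at most $2|x_t|^3$. For $\theta=0$ it is at most $3|a_t|^2|a_t+a_t^*|\le3\pi x_t^4/2$.

Now follow Eq.~(\ref{eq:short}) with these ideal operations. A control that starts in $|1\rangle$ is in $|r\rangle$ during the first $L$, and one that starts in $|0\rangle$ is in $|r\rangle$ during the second. Each is excited once by $P_0$, waits for one $L$ and one flip, and is deexcited once by $P_0$. Both therefore return to their initial states with the same phase, provided that the flips last equally long. The first $L(0)$ acts only on the input $|01\rangle$, $L(\pi)$ acts only on $|11\rangle$, and the last $L(0)$ acts only on $|00\rangle$ and $|10\rangle$. Every input thus acquires the same Doppler phase from the target, and $|11\rangle$ acquires an extra minus sign. This is $C_Z$.

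Adding the errors of the six replacements gives $\epsilon\le3\sqrt2|a_5|+2|x_t|^3+3\pi x_t^4$. This implies Eq.~(\ref{eq:shortbound}) for $|x_c|\le1$, and otherwise that equation follows from $\epsilon\le2$. Minkowski's inequality and the Gaussian moments bound the r.m.s. value of $\epsilon$ by $4\sqrt{15}\,x_{\text{rms}}^3+35\sqrt{105}\,x_{\text{rms}}^4$, which yields Eq.~(\ref{eq:shortthermal}).

\section{Proof of the lower bound}\label{app:limit}
Write $t_g=t_{\text{gate}}$ and $H=H_0(t)+\delta n_c$, where $n_c$ projects on all Rydberg levels of the control. Let $U(\delta)$ be the propagator. The block of $H_0$ with $n_c=0$ is a sum of single-atom terms, so by itself it generates a product unitary $U_0$, which we extend by zero to $n_c=1$. The block $B(t)$ of $H_0$ that maps $n_c=0$ to $n_c=1$ has norm at most $\Omega/2$. Define the $4\times4$ matrix $F(\delta)=\Pi U_0^\dag U(\delta)\Pi$ and
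\begin{equation}
f(\delta)=\tfrac14\tr\big(F^{\mathsf T}YFY\big),\qquad Y=\sigma_y\otimes\sigma_y .\label{eq:f}
\end{equation}
This is the trace that enters Makhlin's local invariant~\cite{Makhlin}. The function $f$ is entire. For $\text{Im}\,\delta\le0$ the evolution does not increase norms, so $\|F\|\le1$ and $|f|\le1$. If $F$ is replaced by another matrix $F'$ of norm at most one, the right side of Eq.~(\ref{eq:f}) changes by at most $2\|F-F'\|$.

{\it A good gate makes $f$ small.} For real $\delta$, $F$ lies within $\epsilon$ of $e^{i\chi}(A_c\otimes A_t)C_Z$, where $A_c\otimes A_t=\Pi U_0^\dag\Pi$. Every $2\times2$ matrix obeys $A^{\mathsf T}\sigma_yA=(\det A)\sigma_y$, and $\tr(C_ZYC_ZY)=0$. The trace in Eq.~(\ref{eq:f}) therefore vanishes for this matrix, and
\begin{equation}
|f(\delta)|\le2\epsilon(\delta).\label{eq:small}
\end{equation}

{\it The function $f$ cannot be too small on a wide interval.} Put $\delta=-i\gamma$ with $\gamma>0$, which describes a decaying Rydberg level. Start from a normalized qubit state, and let $\psi_0$ and $\psi_1$ be the components of the evolving state with $n_c=0$ and $1$. Since $\|\psi_0\|\le1$,
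\begin{equation*}
\frac{d}{dt}\|\psi_1\|^2\le-2\gamma\|\psi_1\|^2+\Omega\|\psi_1\|,
\end{equation*}
so that $\|\psi_1\|\le\Omega/(2\gamma)$ at all times. The source term $B^\dag\psi_1$ in the equation for $\psi_0$ then has norm at most $\Omega^2/(4\gamma)$. It follows that $\|F-1\|\le\Omega^2t_g/(4\gamma)$ and
\begin{equation}
|f(-i\gamma)-1|\le\Omega^2t_g/(2\gamma).\label{eq:zeno}
\end{equation}
A function that is bounded and analytic in the lower half-plane, and not identically zero, obeys the Poisson inequality~\cite{Garnett}
\begin{equation*}
\ln|f(-i\gamma)|\le\frac1\pi\int_{-\infty}^{\infty}\frac{\gamma\ln|f(\delta)|}{\delta^2+\gamma^2}\,d\delta .
\end{equation*}
Multiply by $-\gamma$ and let $\gamma\to\infty$. Equation~(\ref{eq:zeno}) and monotone convergence give
\begin{equation}
\int_{-\infty}^{\infty}\ln\frac1{|f(\delta)|}\,d\delta\le\frac{\pi}{2}\Omega^2t_g ,
\end{equation}
a sum rule of the Bode-Fano type~\cite{Fano}. The integrand is nonnegative, so there is a point $\delta_1\in[-\Omega,\Omega]$ with
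\begin{equation}
|f(\delta_1)|\ge e^{-\pi\Omega t_g/4}.\label{eq:large}
\end{equation}

{\it Extrapolation.} Let $\epsilon_0$ be the left side of Eq.~(\ref{eq:lower}) and $n=\lceil4\Omega t_g\rceil+2$. We claim that
\begin{equation}
|f(\delta_1)|\le2\epsilon_0(2\Omega/\delta_0)^{n-1}+(e/4)^n.\label{eq:extra}
\end{equation}
For $|\delta_1|\le\delta_0$ this follows from Eq.~(\ref{eq:small}), so let $|\delta_1|>\delta_0$. The unitary $e^{i\delta t_g/2}U(\delta)$ is generated by $H_0+\delta(n_c-1/2)$. By the Dyson series, its $p$th derivative at real $\delta$ has norm at most $(t_g/2)^p$. By the Leibniz rule, $\tilde f=e^{i\delta t_g}f$ then obeys $|\tilde f^{(n)}|\le t_g^n$ on the real axis.

Interpolate $\tilde f$ at the $n$ points $\delta_0\cos[l\pi/(n-1)]$, $l=0,\dots,n-1$. At $\delta_1$ the Lagrange basis polynomials alternate in sign. The sum of their moduli is therefore $|\mathcal T_{n-1}(\delta_1/\delta_0)|\le(2\Omega/\delta_0)^{n-1}$, where $\mathcal T_{n-1}$ is the Chebyshev polynomial. With Eq.~(\ref{eq:small}), this gives the first term of Eq.~(\ref{eq:extra}). The nodes are symmetric about zero, so the product of their distances from $\delta_1$ is at most $\Omega^n$. The interpolation remainder is then at most $(\Omega t_g)^n/n!\le(e\Omega t_g/n)^n\le(e/4)^n$, which proves the claim.

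Because $(e/4)^2<1/2$ and $4\ln(4/e)>\pi/4$, the last term of Eq.~(\ref{eq:extra}) is less than half the right side of Eq.~(\ref{eq:large}). With $n-1\le4\Omega t_g+2$, we obtain
\begin{equation}
\epsilon_0\ge\frac14e^{-\pi\Omega t_g/4}\Big(\frac{\delta_0}{2\Omega}\Big)^{4\Omega t_g+2}.
\end{equation}
Equation~(\ref{eq:lower}) follows since $e^{-\pi/16}>2/3$.

\section{Gates with a global Rydberg beam}\label{app:global}
A beam that drives both atoms equally couples $|11\rangle$ to $|W_+\rangle$ and leaves $|W_-\rangle$ dark, where $|W_\pm\rangle=(|r1\rangle\pm|1r\rangle)/\sqrt2$. We use the sequence $J$ of Ref.~\cite{Fromonteil}, which has three global pulses with areas $\pi/\sqrt8,\pi,\pi/\sqrt8$ and phases $0,\pi/2,0$. At zero detuning it is an off-diagonal SU(2) matrix in each of the pairs $\{|10\rangle,|r0\rangle\}$, $\{|01\rangle,|0r\rangle\}$, and $\{|11\rangle,|W_+\rangle\}$, so that $J^2=-1$ there. Below, $\delta$ stands for the pair $(\delta_c,\delta_t)$.

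{\it With local qubit operations.} Let $Z$ multiply the state $|1\rangle$ of the control by $i$, and take $K=ZJZ^{-1}J^2$ as the cycle. Since $Z$ preserves the sectors and commutes with $R$, Eqs.~(\ref{eq:M})--(\ref{eq:det}) still hold. At $\delta=0$, $K$ is off-diagonal in the two-level sectors, and $\langle11|K|11\rangle=0$. Moreover, $D=-|w\rangle\langle w|\Sigma$ in the three-level sector, where $|w\rangle=(|r1\rangle-i|1r\rangle)/\sqrt2$ and $\Sigma$ exchanges $|r1\rangle$ and $|1r\rangle$. As $\langle w|\Sigma|w\rangle=0$, we have $D^2=0$ at $\delta=0$, and $\|D^2\|=O(\delta)$ in general. For even $N$, Eq.~(\ref{eq:trace}) then gives $\tr M=O(\delta^{N/2})$ in all three sectors. The rest of the argument is unchanged, and Eq.~(\ref{eq:gate}) yields $\epsilon=O(\delta^{N/2})$ in a time proportional to $N$.

{\it With beam reversal and no local operations.} These are the resources of Refs.~\cite{Jandura,Fromonteil}. Say that a sequence $G$ has angle $\alpha$ if, at $\delta=0$, it multiplies $|01\rangle,|10\rangle,|11\rangle$ by $e^{i\alpha}$, multiplies $|0r\rangle,|r0\rangle,|W_+\rangle$ by $e^{-i\alpha}$, and fixes $|W_-\rangle$. Two copies of $J$ with a laser phase jump $\pi-\alpha$ between them have angle $\alpha$~\cite{Fromonteil}, and their leakage amplitudes are $O(\delta)$.

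Suppose that $G$ has leakage amplitudes $O(\delta^s)$ with $s\ge1$. Follow it by a copy whose laser phase is shifted by $\xi$. The new sequence has angle $2\alpha$. Up to $O(\delta^{s+1})$, the leakage into the three bright states is multiplied by $e^{-i\alpha}+e^{i(\alpha+\xi)}$, and the leakage into $|W_-\rangle$ by $1+e^{i(\alpha+\xi)}$. Either factor can be set to zero, so two doublings raise $s$ by one. Starting from $\alpha=4^{1-N}\pi/2$, we obtain a sequence with angle $\pi/2$ and leakage $O(\delta^N)$.

Apply this sequence once with wavevector $k$ and once with $-k$. Up to $O(\delta^N)$, each half is diagonal on the qubit subspace, so the relative phase of the beams is irrelevant. The pair gives each input $g\ne00$ a phase $\Theta_g(\delta)$ that is analytic near zero and even under $\delta\to-\delta$, with $\Theta_g(0)=\pi$. Dividing $\Omega$ by $\sqrt l$ at fixed pulse areas turns it into $\Theta_g(\sqrt l\,\delta)$. Replacing every laser phase $\varphi$ by $\pi-\varphi$ turns it into $-\Theta_g$, because $-H^*(\varphi,\delta)=H(\pi-\varphi,-\delta)$ at perfect blockade. With $p=\lceil N/2\rceil$, a concatenation of such pairs therefore realizes the Richardson combination
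\begin{equation}
\sum_{l=1}^p(-1)^{l+1}\binom pl\Theta_g(\sqrt l\,\delta)=\pi+O(\delta^{2p}),
\end{equation}
where we used $\sum_{l=1}^p(-1)^l\binom pl l^s=0$ for $1\le s<p$. The gate is $\text{diag}\{1,-1,-1,-1\}$ up to $O(\delta^N)$, which is $C_Z$ up to a global qubit rotation. Its length is exponential in $N$.

\end{document}
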